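\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Tr}{Tr}

\title[Deeply ramified fields via perfect hulls]
{The AKE principle for deeply ramified fields via perfect hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Ax--Kochen/Ershov principle of Jahnke and
van der Schaaf for deeply ramified fields of positive characteristic.
A back-and-forth argument reduces it to perfect fields, and a trace
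computation reduces the perfect case to Kuhlmann's embedding theorem for
tame fields. The model theory of separably tame fields is not needed, nor
is the hypothesis on relative degrees of imperfection.
\end{abstract}
\maketitle

\section{Introduction}

An Ax--Kochen/Ershov (AKE) principle recovers the theory of a valued field
from its value group and its residual structure. The original principle
\cite{AxKo,Er65} covers henselian fields of residue characteristic $0$. In
positive characteristic, Kuhlmann \cite{Kuh16} proved one for tame fields,
which are perfect and defectless. Kuhlmann and Pal \cite{KP} extended it to
separably tame fields of finite degree of imperfection, and Anscombe
\cite{A25} treated infinite degree.

Jahnke and Kartas \cite{JK25} reached perfect fields with defect, among them
the perfectoid fields, by replacing the residue field with a ring
$\O_v/(t)$. (For later progress in mixed characteristic, see \cite{JKV}.)
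Jahnke and van der Schaaf \cite{JS} then allowed imperfect fields. Their
class $\C_{p,e}$ consists of the deeply ramified henselian fields $(K,v,t)$
of characteristic $p$ and degree of imperfection $e$ for which
$0<vt<\infty$ and $\O_v[1/t]$ is separably tame. We give a new proof of
their main theorem, \cite[Theorem 3.1]{JS}.

\begin{thm*}[see Theorem \ref{thm:ake}]
Let $(L,w,t)$ and $(L',w',t)$ be separable extensions of $(K,v,t)$, all
three in $\C_{p,e}$, with $vK\preceq_\exists wL$. Then
$(L,w,t)\equiv_K(L',w',t)$ if and only if
\[
\O_w/(t)\equiv_{\O_v/(t)}\O_{w'}/(t)\quad\text{and}\quad wL\equiv_{vK}w'L'.
\]
\end{thm*}

Theorem \ref{thm:ake} includes their refinements for regularly dense value
groups. For $e=\infty$ it is slightly stronger than the original, which
also requires $[L:L^p.K]=[L':(L')^p.K]$.

The proof in \cite{JS} repeats the argument of \cite{JK25} with imperfect
fields. It first shows that $\C_{p,e}$ is elementary, using differents,
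continuity of roots and Krasner's lemma. It then applies the
Keisler--Shelah theorem, decomposes the valuation, and uses the maximality
of rank $1$ components of saturated fields \cite{AK16}. It ends with
Anscombe's AKE principle for separably tame fields. We replace all of these
tools with two observations.

\begin{enumerate}[(1)]
\item Tameness means that traces are surjective on valuation rings, and
traces commute with $p$th roots. This directly gives a tame coarsening on an
ultrapower of the perfect hull (Lemma \ref{lem:taming}).
\item In that ultrapower, a small perturbation of a transcendental element
does not change its type. A deeply ramified field is dense in its perfect
hull, so elementary equivalence descends from the hulls to the fields
(Proposition \ref{prop:descent}).
\end{enumerate}

Beyond textbook material we quote one result, Kuhlmann's embedding theorem
for tame fields. This theorem is deep, but it concerns only perfect
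defectless fields. It is the case $e=0$ of the embedding theorem on which
\cite{JS} relies.

Several ideas come from earlier work. Coarsening an ultrapower is the method
of \cite{JK25}, where $p$th roots are used to shrink discriminants. Our
treatment of value groups and residue rings in Section \ref{sec:ake} is
adapted from their proof of the perfect case, \cite[Theorem 5.1.2]{JK25}.
The trace criterion for tameness is classical (see \cite{Kha}), and
measuring deep ramification by traces goes back to \cite{Tate,CG}. Density
in the perfect hull is used for existential closedness in \cite{Kuh16}, and
elements are perturbed to preserve separability in \cite{KP}. Our
back-and-forth is in the style of those for dense pairs \cite{Dri98}.

\subsection*{Notation}

All fields have characteristic $p>0$, and $K^{\perf}$ is the perfect hull of
$K$. Outside the main statements, $v$ denotes the given valuation on every
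field in sight, and $\O_K$ is its valuation ring on $K$. Types and
elementary equivalence of fields refer to the language of rings with a
predicate for $\O_K$. A coarsening $u$ of $v$ has maximal ideal $\M_u$,
value group $uK$ and residue field $Ku$, on which $v$ induces a valuation
$\bar v$.

We fix a non-principal ultrafilter on $\N$ and write $A^*$ for the
ultrapower of a structure $A$. In a countable language, $A^*$ is
$\aleph_1$-saturated. Given $t\in K$ with $0<vt<\infty$, let $v_{t^-}$ be the
coarsening of $v$ on $K^*$ that corresponds to the convex subgroup
\[
\Delta=\{\gamma\in vK^* : m|\gamma|<vt\text{ for all }m\in\N\}.
\]
Its maximal ideal is the radical of $t\O_{K^*}$. Hence the valuation ring of
$\bar v$ on $K^*v_{t^-}$ is the reduced ring $(\O_{K^*}/(t))_{\red}$.

\section{Tame valuations and perfect hulls}

In this section we construct tame coarsenings, and use them to show that
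elementary equivalence can be tested on perfect hulls.

\subsection{Separably tame valued fields}

A henselian field is \emph{separably tame} if each finite separable
extension is defectless, with separable residue field extension and
ramification index prime to $p$. By ramification theory, this says that the
inertia group of each finite Galois extension has order prime to $p$ (see
\cite[\S5.3]{EP} and \cite[Lemma 2.17]{Kuh16}). A field is \emph{tame} if it
is separably tame and perfect. For instance, a trivially valued perfect
field is tame.

\begin{lem}\label{lem:trace}
A henselian field $(K,v)$ is separably tame if and only if
$\Tr(\O_N)=\O_K$ for every finite Galois extension $N/K$. In particular,
separable tameness passes to coarsenings and to the perfect hull.
\end{lem}

\begin{proof}
Let $G$ be the Galois group and $I$ the inertia group of $N/K$. For
$x\in\O_N$, the residue of $\Tr x$ is
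\[
|I|\cdot\sum_{\sigma\in G/I}\sigma(\bar x).
\]
As $G/I$ acts faithfully on $Nv$, the sum is non-zero for some $x$, by
independence of characters. So the ideal $\Tr(\O_N)$ contains a unit exactly
when $p\nmid|I|$.

An element of $\O_N$ of trace $1$ is integral for every coarsening. It also
has trace $1$ in $N^{\perf}/K^{\perf}$, and every finite Galois extension of
$K^{\perf}$ has this form. This gives the last assertion.
\end{proof}

\subsection{Deeply ramified valued fields}

We work with the class introduced in \cite[Section 2]{JS}.

\begin{defi}
A valued field is \emph{deeply ramified} if it is dense in its perfect hull.
For $e\in\N\cup\{\infty\}$, we write $(K,v,t)\in\C_{p,e}$ if $(K,v)$ is
henselian and deeply ramified, $K$ has degree of imperfection $e$,
$0<vt<\infty$, and the valuation with ring $\O_K[1/t]$ is separably tame.
\end{defi}

For such a field, Lemma \ref{lem:trace} and density give
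\begin{equation}\label{eq:hull}
(K^{\perf},v,t)\in\C_{p,0},\qquad vK^{\perf}=vK,\qquad
\O_{K^{\perf}}/(t)=\O_K/(t).
\end{equation}

\begin{lem}\label{lem:taming}
Let $(M,v,t)\in\C_{p,0}$.
\begin{enumerate}[(i)]
\item For every finite Galois extension $N/M$ and every $n\geq1$, there is
$x\in\O_N$ with $n\cdot v(\Tr x)<vt$.
\item The valued field $(M^*,v_{t^-})$ is tame.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem:trace}, some element of $\O_N[1/t]$ has trace $1$. So
$\Tr y=t^m$ for some $y\in\O_N$ and $m\in\N$. Since $N$ is perfect,
$x=y^{1/p^r}$ lies in $\O_N$, and $\Tr x=t^{m/p^r}$. Take $p^r>mn$.

(ii) The field $(M^*,v_{t^-})$ is perfect and henselian. Let
$N=M^*[X]/(f)$ be a finite Galois extension. By \L o\'s' theorem, applied to
the coefficients of $f$, it is an ultraproduct of Galois extensions $N_i/M$
of the same degree. Its valuation ring and trace are computed componentwise.
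Choose $x_i\in\O_{N_i}$ with $i\cdot v(\Tr x_i)<vt$. Then $x=(x_i)_i$ lies in
$\O_N$ and $v(\Tr x)\in\Delta$. So, with respect to $v_{t^-}$, the element
$x$ is integral and its trace is a unit. Apply Lemma \ref{lem:trace}.
\end{proof}

\subsection{Embeddings of tame fields}

The following is the result that we quote.

\begin{thm}[{Kuhlmann \cite[Theorem 7.1]{Kuh16}}]\label{thm:kuhlmann}
The class of tame fields is elementary. Let $(F,u)$ be a tame common
subfield of tame fields $(M,u)$ and $(M',u)$. Suppose that $uM/uF$ is
torsion-free and $(M',u)$ is $|M|^+$-saturated. Then any two embeddings
$uM\to uM'$ over $uF$ and $Mu\to M'u$ over $Fu$ are induced by an embedding
$(M,u)\to(M',u)$ over $F$.
\end{thm}

Kuhlmann assumes only that $F$ is defectless and $Mu/Fu$ is separable; both
hold when $F$ is tame. We need a standard consequence (compare
\cite[Lemma 6.1]{Kuh16} and \cite[Section 2]{Ket}), and include its proof.

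\begin{lem}\label{lem:compose}
Let $(F,v)$ be a common subfield of $(M,v)$ and $(M',v)$. Let $u$ denote
coarsenings of $v$ on $M$ and $M'$ that agree on $F$ and make all three
fields tame. Suppose that $uM/uF$ is torsion-free and that
\[
uM\equiv_{uF}uM',\qquad (Mu,\bar v)\equiv_{Fu}(M'u,\bar v).
\]
Then $(M,v)\equiv_F(M',v)$.
\end{lem}

\begin{proof}
Work in the language with both valuations. Put $M_0=M$, and let
$M_1\succeq M'$ be $|M|^+$-saturated. By saturation there are elementary
embeddings $uM_0\to uM_1$ over $uF$ and $(M_0u,\bar v)\to(M_1u,\bar v)$ over
$Fu$. Theorem \ref{thm:kuhlmann} lifts them to an embedding $M_0\to M_1$
over $F$. It respects $u$ and $\bar v$, hence $v$. We regard it as an
inclusion.

Now $uM_0\preceq uM_1$, so $uM_1/uM_0$ is torsion-free, and the hypotheses
hold for $(M_0,M_1,M_0)$ in place of $(F,M,M')$. The same construction
therefore embeds $M_1$ over $M_0$ into some $M_2\succeq M_0$. Repeating it
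gives a chain $M_0\subseteq M_1\subseteq\cdots$ with $M_i\preceq M_{i+2}$.
Its union is an elementary extension of both $M_0$ and $M_1$.
\end{proof}

\subsection{Descent from the perfect hull}

We first show that types of transcendental elements define open sets.

\begin{lem}\label{lem:open}
Let $(M,v,t)\in\C_{p,0}$, let $F\subseteq M^*$ be a countable subfield, and
let $a\in M^*$ be transcendental over $F$. Then every $b\in M^*$ close
enough to $a$ has the same type over $F$ as $a$.
\end{lem}

\begin{proof}
Let $u$ be the coarsening of $v$ on $M^*$ given by the convex hull of the
countable group $vF(a,t)$. It is trivial on $F(a)$, and by saturation it is
non-trivial on $M^*$. Thus $a+\M_u$ is a neighbourhood of $a$. Since $u$
coarsens $v_{t^-}$, it is tame by Lemmas \ref{lem:taming} and
\ref{lem:trace}.

Let $b\in a+\M_u$. For $0\neq g\in F[X]$, the elements $g(a)$ and $g(b)$
have the same non-zero $u$-residue. So $a\mapsto b$ defines an $F$-embedding
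$\iota\colon F(a)^{\perf}\to M^*$ that preserves $u$-residues, and hence
respects $u$ and $v$. View $F(a)^{\perf}$ as a common subfield of two copies
of $M^*$, through the inclusion and through $\iota$. With respect to $u$ it
is tame with value group $0$, and the two induced maps on its residue field
coincide. So Lemma \ref{lem:compose} applies and gives
$(M^*,v,a)\equiv_F(M^*,v,b)$.
\end{proof}

Recall two facts of Mac Lane. An extension $E/F$ is separable if and only if
some, equivalently every, $p$-basis of $F$ is $p$-independent in $E$. A
finitely generated separable extension $E/F$ has a separating transcendence
basis, and any such basis together with a $p$-basis of $F$ is a $p$-basis
of $E$.

\begin{prop}\label{prop:descent}
Let $L$ and $L'$ be separable extensions of $K$, all three in $\C_{p,e}$. If
$L^{\perf}\equiv_K(L')^{\perf}$, then $L\equiv_KL'$.
\end{prop}

\begin{proof}
Put $M=L^{\perf}$ and $M'=(L')^{\perf}$. The field $L$ is dense in $M$, and
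contains every simple root in $M$ of a polynomial over $L$. By \L o\'s'
theorem, the $\aleph_1$-saturated pair $(M^*,L^*)$ has the same two
properties, and so does $(M'^*,L'^*)$.

It suffices to prove $L^*\equiv_{K_0}L'^*$ for each countable
$K_0\preceq K$. Let $\mathcal I$ be the set of $K_0$-isomorphisms
$f\colon F\to F'$ between countable subfields of $L^*$ and $L'^*$ such that
\begin{enumerate}[(a)]
\item $f$ is elementary as a partial map from $M^*$ to $M'^*$;
\item $L^*/F$ and $L'^*/F'$ are separable.
\end{enumerate}
These maps respect $v$, and the identity of $K_0$ is one of them. We show
that $\mathcal I$ is a back-and-forth system. By symmetry, it is enough to
extend $f\in\mathcal I$ to any countable $E\preceq L^*$ containing $F$.

We look for an extension $g\colon E\to L'^*$ of $f$ that satisfies (a) and,
if $e=\infty$, sends $p$-independent tuples of $E$ to $p$-independent tuples
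of $L'^*$. Such a $g$ lies in $\mathcal I$. Indeed, $L^*/E$ is separable,
and for $e=\infty$ so is $L'^*/g(E)$. For $e<\infty$, a $p$-basis of $K_0$
is a $p$-basis of $E$, because $E/K_0$ is separable and both fields have
degree of imperfection $e$. It is then a $p$-basis of $g(E)$ that is
$p$-independent in $L'^*$, so $L'^*/g(E)$ is again separable.

The requirements on $g$ form a partial type over $F'$, in countably many
variables, in the pair $(M'^*,L'^*)$. By saturation, it suffices to meet them
on each finitely generated subextension $E_0/F$ of $E/F$. By (b), $E_0/F$
has a separating transcendence basis $a_1,\dots,a_n$.

We choose images $b_1,\dots,b_n\in L'^*$ one at a time, preserving (a).
Given $b_1,\dots,b_{i-1}$, the possible images of $a_i$ in $M'^*$ form a set
that is non-empty by saturation and open by Lemma \ref{lem:open}. By
density it contains a ball of $L'^*$, in which we pick $b_i$. If $e=\infty$,
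we pick $b_i$ outside the subfield
\[
S=(L'^*)^p.F'(b_1,\dots,b_{i-1}).
\]
To see that this is possible, write $S$ as a countable increasing union of
finite extensions of $(L'^*)^p$. These are definable proper subfields of
$L'^*$, so $S\neq L'^*$ by saturation, and a proper subfield contains no
ball.

By saturation, the resulting map extends to $g_0\colon E_0\to M'^*$
satisfying (a). Its image is separable algebraic over $F'(b_1,\dots,b_n)$,
hence lies in $L'^*$. If $e=\infty$, a $p$-basis of $F'$ together with
$b_1,\dots,b_n$ is a $p$-basis of $g_0(E_0)$, and it is $p$-independent in
$L'^*$ by (b) and the choice of the $b_i$. So $L'^*/g_0(E_0)$ is separable,
and $g_0$ preserves $p$-independence as required.
\end{proof}

\section{The AKE principle and applications}\label{sec:ake}

We can now prove the main theorem. An ordered abelian group $\Gamma$ is
\emph{regularly dense} if, for all $\alpha<\beta$ in $\Gamma$ and $n\geq1$,
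there is $\gamma\in\Gamma$ with $\alpha<n\gamma<\beta$.

\begin{thm}\label{thm:ake}
Let $e\in\N\cup\{\infty\}$, and let $(L,w,t)$ and $(L',w',t)$ be separable
extensions of $(K,v,t)$, all three in $\C_{p,e}$. Suppose that
$vK\preceq_\exists wL$ or that $vK$ is regularly dense. Then the following
are equivalent:
\begin{enumerate}[(i)]
\item $(L,w,t)\equiv_K(L',w',t)$;
\item $\O_w/(t)\equiv_{\O_v/(t)}\O_{w'}/(t)$ and $wL\equiv_{vK}w'L'$.
\end{enumerate}
When $wL$ and $w'L'$ are regularly dense, the first condition in
\textup{(ii)} already implies \textup{(i)}.
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii) holds because the ring modulo $t$ and the value group
are uniformly interpretable.

(ii) $\Rightarrow$ (i): By \eqref{eq:hull} and Proposition
\ref{prop:descent}, we may replace the three fields by their perfect hulls.
We again write $v$ for all three valuations. The coarsenings $u=v_{t^-}$ on
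$K^*$, $L^*$ and $L'^*$ agree on $K^*$, and they are tame by Lemma
\ref{lem:taming}. We check the remaining hypotheses of Lemma
\ref{lem:compose}. That lemma then gives $L^*\equiv_{K^*}L'^*$, and hence
(i).

\emph{Residue fields.} By \L o\'s' theorem, the rings $R=\O_{L^*}/(t)$ and
$R'=\O_{L'^*}/(t)$ are elementarily equivalent over $R_0=\O_{K^*}/(t)$. They
are $\aleph_1$-saturated, so the pairs of finite tuples of equal type form a
back-and-forth system between them. It contains $(c,c)$ for every finite
tuple $c$ from $R_0$. The type of a tuple determines which polynomials over
$\Z$ take a nilpotent value on it. Hence the images of these pairs form a
back-and-forth system between $R_{\red}$ and $R'_{\red}$, which are therefore
elementarily equivalent over $(R_0)_{\red}$. These reduced rings are the
valuation rings of $\bar v$. Passing to fraction fields gives
$(L^*u,\bar v)\equiv_{K^*u}(L'^*u,\bar v)$.

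\emph{Torsion.} Let $\Gamma$ be one of $vK^*$, $vL^*$, $vL'^*$, let
$\alpha\in\Gamma$ and let $n\geq1$. By saturation, the class of $\alpha$ is
divisible by $n$ in $\Gamma/\Delta$ if and only if each of the inequalities
\begin{equation}\label{eq:div}
m\,|nX-\alpha|<vt\qquad(m\geq1)
\end{equation}
has a solution in $\Gamma$. If $vK\preceq_\exists vL$, then
$vK^*\preceq_\exists vL^*$ by \L o\'s' theorem. So an element of $uK^*$ that
is divisible by $n$ in $uL^*$ is divisible by $n$ in $uK^*$. This means that
$uL^*/uK^*$ is torsion-free.

If $\Gamma$ is regularly dense, we can solve \eqref{eq:div} by taking $nX$
within $vt/p^m$ of $\alpha$, so $\Gamma/\Delta$ is divisible. In particular,
if $vK$ is regularly dense, then $uK^*$ is divisible and $uL^*/uK^*$ is
again torsion-free.

\emph{Value groups.} In $(vL^*,vt)$ and $(vL'^*,vt)$, the type of a tuple
determines which of its $\Z$-linear combinations lie in $\Delta$ and which
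lie above $\Delta$. So if $vL\equiv_{vK}vL'$, the back-and-forth argument
used for the residue fields gives $uL^*\equiv_{uK^*}uL'^*$. If instead $vL$
and $vL'$ are regularly dense, then $uL^*$ and $uL'^*$ are non-trivial
divisible ordered abelian groups, and quantifier elimination gives the same
conclusion.
\end{proof}

\subsection*{Elementary substructures}

Since Theorem \ref{thm:ake} places no condition on relative degrees of
imperfection, it can be used to compare $K$ with $L$ for every $e$.

\begin{cor}
Let $(K,v,t)\subseteq(L,w,t)$ be a separable extension in $\C_{p,e}$. It is
elementary if and only if $\O_v/(t)\preceq\O_w/(t)$ and $vK\preceq wL$. When
$vK$ and $wL$ are regularly dense, the first condition suffices.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:ake} to the extensions $K/K$ and $L/K$, in this
order.
\end{proof}

\subsection*{Axioms for the class}

We have not used the other theorem stated in the introduction of \cite{JS},
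but traces give a short proof of it too.

\begin{cor}
The class $\C_{p,e}$ is elementary.
\end{cor}

\begin{proof}
Henselianity and the degree of imperfection are elementary. So is deep
ramification, which says that $K^p$ is dense in $K$. Assume these, and
$0<vt<\infty$. We claim that $\O_K[1/t]$ is separably tame if and only if
$t\in\Tr(\O_N)$ for every finite Galois extension $N/K$. In each degree this
is a first-order condition, since $\O_N$ consists of the elements whose
characteristic polynomial lies in $\O_K[X]$.

The condition is sufficient by Lemma \ref{lem:trace}. Conversely,
\eqref{eq:hull} and Lemma \ref{lem:taming}(i) give an integral
$x\in N.K^{\perf}$ with $v(\Tr x)<vt$. Write $x$ in a basis of $N/K$ and
approximate its coordinates by elements of $K$. This gives $y\in N$ with
$v(x-y)>vt$. Then $y\in\O_N$ and $v(\Tr y)<vt$, so the ideal $\Tr(\O_N)$
contains $t$.
\end{proof}

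\end{document}
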